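\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\alg}{\textnormal{\textsc{OaRC}}}
\newcommand{\gi}{\textnormal{\textsc{GI}}}
\newcommand{\gap}{\textnormal{\textsc{Gap}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cmax}{c_{\max}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\eps}{\varepsilon}

\title{Tight Suboptimality Gaps for Scheduling with\\ Uncertain and Evolving Holding Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gocmen, Lykouris, Sinha, and Weng study a queue in which the holding cost of each job follows a Markov chain. They show that their index algorithm $\alg$ has suboptimality gap $O(\cmax\theta^{-7/2}\ln^2(NL)\sqrt N)$. Here $N$ is the system size, $\cmax$ the largest holding cost, $L$ the depth of the chain, and $\theta>0$ the minimum abandonment probability. We determine the worst-case gap of $\alg$. It is at most $4\cmax\min\{\theta^{-3/4}\sqrt N,(N/\theta)^{2/3}\}$, and this is tight up to an absolute constant for every $N$ and every small $\theta$. We then show that the Gittins index algorithm has a better guarantee and needs no assumption on $\theta$: its gap is at most $3\cmax\sqrt{N\tau}$, where $\tau\le\min\{1/\theta,L\}$ is the mean lifetime of an unserved job. No priority algorithm improves on this rate, since there is an instance on which all of them have gap $\Omega(\cmax\sqrt{N/\theta})$ for large $N$. The upper bounds come from a Kingman-type inequality between backlog and idleness that holds when job priorities rise and fall arbitrarily.
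\end{abstract}

\section{Introduction}\label{sec:intro}

A social media platform that sends posts to human reviewers must decide which posts to review first. Delaying a review costs as much as the views that the post collects in the meantime, and these views become known only gradually. Gocmen, Lykouris, Sinha, and Weng \cite{GLSW} model this as a discrete-time queue whose jobs move through a tree-shaped Markov chain with state-dependent holding costs. Their algorithm, \textsc{Opportunity-adjusted Remaining Cost} ($\alg$), puts a price on capacity and ranks each job by the cost of postponing it at that price. Their main theorem bounds its suboptimality gap by
\begin{equation}\label{eq:old}
1930\,\cmax\,\theta^{-7/2}\ln^2(73NL)\sqrt N ,
\end{equation}
and they obtain the same bound for an algorithm $\gi$ based on the Gittins index.

The bound \eqref{eq:old} is free of the number of states, but it grows quickly with the lifetime of a job. Serving nobody costs at most $\cmax N/\theta$ per period, so \eqref{eq:old} is informative only when $N$ is much larger than $\theta^{-5}$. It says nothing if there is even one state from which jobs never abandon. It also comes with no lower bound, so it cannot tell us whether one of the two algorithms is better, or whether a third index would beat both. This leads to the following question:
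\begin{center}
\emph{How far from optimal is $\alg$ in the worst case, and how close can any index algorithm get?}
\end{center}

\subsection{Our methodological contributions}

\paragraph{The gap of $\alg$.} We replace \eqref{eq:old} by $4\cmax\Gamma(N,\theta)$, where
\[
\Gamma(N,\theta)=\min\left\{\theta^{-3/4}\sqrt N,\ (N/\theta)^{2/3}\right\}
\]
(Theorem~\ref{thm:oarc}). A matching lower bound holds for every $N\ge1$ and every $\theta$ below an absolute constant (Theorem~\ref{thm:oarc-lb}). The assumption $\theta>0$ cannot be dropped for $\alg$, whose gap can otherwise be linear in $N$ (Proposition~\ref{prop:zero}).

\paragraph{The best priority algorithm.} The gap of $\gi$ is at most $3\sqrt{\cmax C_0}$ on every instance, where $C_0$ is the per-period cost of serving nobody (Theorem~\ref{thm:gi}). This covers $\theta=0$, and it is at most $3\cmax\sqrt{N/\theta}$ when $\theta>0$. As $N\to\infty$, the latter rate is the best that any fixed ordering of the states can guarantee (Theorem~\ref{thm:prio-lb}). Thus $\alg$ and $\gi$, which are both optimal in the fluid limit, differ by a factor of order $\theta^{-1/4}$ in their worst-case gaps. All our lower bounds compare with the optimal algorithm, not merely with the fluid relaxation.

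\paragraph{Analysis.} Our main tool concerns any set of top-priority states. Roughly, it says that the mean backlog in this set, multiplied by the mean capacity that the set leaves unused, is at most $2N$ (Lemma~\ref{lem:product}). For a single queue this follows by squaring Lindley's recursion. Here no such recursion is available, since a job may leave the set and return after a state-dependent delay. We instead write the product as a covariance and bound it by following the effect of one extra job. For $\gi$ we integrate the resulting inequality over all capacity prices. For $\alg$ we apply it in two auxiliary systems, one with more jobs than the actual system and one with fewer. Balancing the two bounds gives the exponent $3/4$.

\subsection{Related work}

\paragraph{Scheduling with evolving holding costs.} The model, both algorithms, and the fluid benchmark are from \cite{GLSW}, and \eqref{eq:old} is the best earlier guarantee that we know for this model. Our cost decomposition \eqref{eq:loss} is their complementary slackness identity, applied to steady-state means. Index algorithms for a single server with age-dependent costs are studied in \cite{LGHS,GLHS}.

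\paragraph{Restless bandits.} Weber and Weiss \cite{WW} and Verloop \cite{Verloop} prove asymptotic optimality of priority policies under a global attractor assumption. Hong et al.\ \cite{HXCW23} obtain a total gap of $O(\sqrt N)$ without that assumption, using policies of another kind. For non-degenerate instances and under stability conditions, the gap is exponentially small \cite{GGY,HXCW24}, and a bounded total gap was recently proved for weakly coupled MDPs \cite{HZXCW}. The constants in these results depend on the instance, whereas our question is the worst case over instances. For degenerate finite-horizon bandits, Yan, Wang, and Ying \cite{YWY} show that LP-based policies can lose $\Omega(\sqrt N)$, and they attain a polylogarithmic total gap when the LP optimum is unique. Theorem~\ref{thm:prio-lb} is an average-cost counterpart of their lower bound, with the sharp dependence on $\theta$.

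\paragraph{Techniques for steady-state bounds.} Lemma~\ref{lem:product} is modeled on Kingman's bound \cite{Kingman}. Its proof combines two standard devices: the martingale decomposition behind the Efron--Stein inequality \cite[Section 3.1]{BLM} and the second-class particle coupling \cite{Liggett}. Writing a cost as an integral over Gittins thresholds goes back to Whittle \cite{Whittle}, and Scully, Grosof, and Harchol-Balter \cite{SGH} use such a formula to analyze the M/G/$k$ queue. Our proof of Theorem~\ref{thm:gi} starts from an identity of this type.

\section{Model}\label{sec:model}

We use the model of \cite{GLSW}, except that we allow $\theta=0$.

\paragraph{Holding cost trajectories.} The job states form a finite tree $\cS$ with root $r$ and $L$ levels. State $i$ has cost $c(i)>0$, and $\cmax=\max_ic(i)$. A waiting job moves from $i$ to a child $k$ with probability $P(i,k)>0$ and abandons with the remaining probability. The minimum abandonment probability is $\theta=\min_i(1-\sum_kP(i,k))$.

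\paragraph{The queueing system.} Fix an integer $N\ge1$ and rates $\lambda,\mu\in(0,1)$. An \emph{instance} consists of the chain, the costs, and these two rates. The queue starts empty. In period $t$, the algorithm sees $R(t)\sim\mathrm{Bin}(N,\mu)$ servers and serves at most that many jobs, which leave. Every other job pays the cost of its state and makes a transition. Then $\mathrm{Bin}(N,\lambda)$ new jobs join in state $r$. All these random events are independent. An algorithm is \emph{feasible} if it uses no future information.

\paragraph{Objectives.} Let $C(\cA)$ be the limit superior, as $T\to\infty$, of the expected average cost of algorithm $\cA$ over the first $T$ periods. Its suboptimality gap is $\gap(N,\cA)=C(\cA)-\inf_{\cA'}C(\cA')$, where $\cA'$ ranges over feasible algorithms. A \emph{priority algorithm} fixes a strict ordering of $\cS$ and serves jobs in this order until it runs out of servers or jobs. A \emph{prefix} is a set of states that all outrank every state outside the set.

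\paragraph{Notation.} We write $x^+=\max(x,0)$, $x^-=\max(-x,0)$, and $P\psi(i)=\sum_kP(i,k)\psi(k)$. The expected remaining cost $c^f$ of a job that is never served solves $c^f=c+Pc^f$. For $\cH\subseteq\cS$, let $h_\cH(i)$ be the probability that the chain started at $i$ visits $\cH$. Thus $h_\cH=1$ on $\cH$ and $h_\cH=Ph_\cH$ elsewhere. We set $\pi(\cH)=h_\cH(r)$ and $e_\cH(i)=1-Ph_\cH(i)$; the latter is the probability of no visit to $\cH$ after $i$. Finally, $Q_i(t)$ and $Q_\cH(t)$ count the jobs in state $i$ and in $\cH$ before service in period $t$.

\section{Markovian Ski-Rental, Index Algorithms, and Our Guarantees}\label{sec:results}

Section~\ref{sec:ski} recalls the single-job problem behind both algorithms. Section~\ref{sec:guarantees} states our results.

\subsection{Markovian ski-rental and the fluid benchmark}\label{sec:ski}

Suppose that a job can be served at any time for a price $\gamma\ge0$. Its optimal cost $V$ and its cost $I$ of waiting one more period satisfy
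\[
V(\gamma,i)=\min\{\gamma,I(\gamma,i)\},\qquad I(\gamma,i)=c(i)+\sum_kP(i,k)V(\gamma,k).
\]
The next lemma collects standard facts about this problem and is proved in Appendix~\ref{app:ski}.

\begin{lemma}\label{lem:ski}
Each state has a \emph{Gittins index} $g(i)\in(0,c^f(i)]$ such that $I(\gamma,i)-\gamma$ has the same sign as $g(i)-\gamma$. With $\cH_u=\{i:g(i)>u\}$,
\[
V(\gamma,r)=\int_0^\gamma\pi(\cH_u)\,du,\qquad c^f(r)=\int_0^\infty\pi(\cH_u)\,du,\qquad c(i)=\int_0^{g(i)}e_{\cH_u}(i)\,du .
\]
\end{lemma}

Since $\pi(\cH_u)$ is non-increasing in $u$, the fluid benchmark of \cite{GLSW} can be written as
\begin{equation}\label{eq:fluid}
C^\star=\max_{\gamma\ge0}\{\lambda V(\gamma,r)-\mu\gamma\}=\int_0^\infty(\lambda\pi(\cH_u)-\mu)^+\,du .
\end{equation}
Every feasible algorithm costs at least $NC^\star$; Section~\ref{sec:balance} includes a proof.

\subsection{The two index algorithms and their guarantees}\label{sec:guarantees}

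$\alg$ picks a maximizer $\gamma^\star$ in \eqref{eq:fluid} and orders the states by decreasing $I(\gamma^\star,i)$. $\gi$ orders them by decreasing $g(i)$. Our upper bounds hold for every choice of $\gamma^\star$ and every fixed tie-breaking rule.

\begin{theorem}\label{thm:oarc}
For every instance with $\theta>0$ and every $N\ge1$,
\[
\gap(N,\alg)\le C(\alg)-NC^\star\le4\cmax\Gamma(N,\theta).
\]
\end{theorem}

\begin{theorem}\label{thm:oarc-lb}
There are absolute constants $\kappa,\theta_0>0$ such that for every $\theta\in(0,\theta_0]$ and every $N\ge1$, some instance with minimum abandonment probability $\theta$ has
\[
\gap(N,\alg)\ge\kappa\,\cmax\Gamma(N,\theta).
\]
In this instance $\gamma^\star$ is unique and the indices of $\alg$ have no ties.
\end{theorem}

The Gittins algorithm has a smaller worst-case gap and requires nothing of $\theta$. Let $C_0=N\lambda c^f(r)$, and let $\tau\le\min\{1/\theta,L\}$ be the mean number of periods that a job stays if it is never served.

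\begin{theorem}\label{thm:gi}
For every instance, including those with $\theta=0$, and every $N\ge1$,
\[
\gap(N,\gi)\le C(\gi)-NC^\star\le3\sqrt{\cmax C_0}\le3\cmax\sqrt{N\lambda\tau}.
\]
\end{theorem}

\begin{theorem}\label{thm:prio-lb}
There are absolute constants $\kappa,\theta_0>0$ such that for every $\theta\in(0,\theta_0]$, some instance with minimum abandonment probability $\theta$ and $L\le3/\theta$ has
\[
\liminf_{N\to\infty}\ \min_{\textnormal{priority algorithms }\cA}\ \frac{\gap(N,\cA)}{\sqrt N}\ \ge\ \frac{\kappa\,\cmax}{\sqrt\theta}.
\]
\end{theorem}

The ordering in Theorem~\ref{thm:prio-lb} may be tuned to $N$, $\lambda$, and $\mu$, while $\gi$ matches the bound without knowing any of them.

Two further results are proved in Appendix~\ref{app:proofs}. The first shows that $\alg$ needs abandonment. The second is an explicit version, free of $|\cS|$, of the exponential convergence found in \cite{GGY} for restless bandits.

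\begin{proposition}\label{prop:zero}
There is a two-state instance with $\theta=0$, and a maximizer $\gamma^\star$ for it, such that $\gap(N,\alg)\ge N/4-6\sqrt N$ for all $N$.
\end{proposition}

\begin{proposition}\label{prop:exp}
If $\theta>0$ and $\delta=\min_{u\ge0}|\lambda\pi(\cH_u)-\mu|>0$, then both $\alg$ and $\gi$ have gap at most $4\cmax(\theta\delta)^{-1}e^{-N\delta^2/8}$.
\end{proposition}

The condition $\delta>0$ holds exactly when $\gamma^\star$ is unique. The instance in Theorem~\ref{thm:oarc-lb} therefore has to depend on $N$.

\section{Analysis}\label{sec:analysis}

The upper bounds have three components. The first expresses the excess cost through steady-state flows (Section~\ref{sec:balance}). The second places a priority algorithm between two auxiliary systems that satisfy a backlog--idleness inequality (Section~\ref{sec:aux}). The third applies this inequality to a nested family of prefixes (Sections~\ref{sec:proof-oarc} and~\ref{sec:proof-gi}). The inequality itself is proved in Section~\ref{sec:crux}.

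\subsection{Steady state and flow balance}\label{sec:balance}

We give each period $t\in\mathbb Z$ a set of $N$ \emph{job slots} and $N$ \emph{server slots}, all independent. A server slot is occupied with probability $\mu$. A job slot is occupied with probability $\lambda$. It then holds a job that is at the root in period $t$, together with its \emph{trajectory}, the states that it would visit if never served. Jobs in the same state are ranked by slot number.

Every system that we analyze makes its decisions from the current queue and $R(t)$. After $L$ consecutive periods with no occupied job slot, the queue is empty whatever happened before. Almost surely such blocks occur arbitrarily far in the past, so the slots determine a stationary version of the system. Such blocks also occur in the future, so the system started empty eventually agrees with the stationary one. The queue never holds more than $NL$ jobs, and hence long-run averages equal stationary means.

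Let $\nu_i$ and $z_i$ be the mean numbers of served and unserved state-$i$ jobs in a period, and let $\iota$ be the mean number of idle servers. Then $C=\sum_ic(i)z_i$ and $\sum_i\nu_i+\iota=N\mu$. Moreover, $z_i+\nu_i=N\lambda\mathbf 1\{i=r\}+\sum_kz_kP(k,i)$. Summing this against any function $\psi$ gives
\begin{equation}\label{eq:balance}
N\lambda\psi(r)=\sum_i\nu_i\psi(i)+\sum_iz_i\big(\psi(i)-P\psi(i)\big).
\end{equation}
For $\cH\subseteq\cS$, define
\[
z(\cH)=\sum_{i\in\cH}z_i,\qquad \ell(\cH)=\sum_{i\in\cH}z_ie_\cH(i),\qquad w(\cH)=\iota+\sum_i\nu_i\big(1-h_\cH(i)\big).
\]
Here $\ell(\cH)$ is the rate of jobs that go unserved on their last visit to $\cH$. The quantity $w(\cH)$ is the capacity that is idle or is spent on jobs with no present or future visit to $\cH$.

\begin{lemma}\label{lem:balance}
For every $\gamma\ge0$ and every $\cH\subseteq\cS$, we have $\ell(\cH)\le N\lambda\pi(\cH)$ and
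\begin{align}
C-N\big(\lambda V(\gamma,r)-\mu\gamma\big)&=\sum_iz_i\big(I(\gamma,i)-\gamma\big)^++\sum_i\nu_i\big(\gamma-I(\gamma,i)\big)^++\gamma\iota,\label{eq:loss}\\
\ell(\cH)-w(\cH)&=N\big(\lambda\pi(\cH)-\mu\big).\label{eq:lw}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{eq:loss}, take $\psi=V(\gamma,\cdot)$ in \eqref{eq:balance} and use $V=\gamma-(\gamma-I)^+$ and $V-PV=c-(I-\gamma)^+$. Taking $\psi=h_\cH$ gives $N\lambda\pi(\cH)=\sum_i\nu_ih_\cH(i)+\ell(\cH)$. The sum is non-negative and equals $N\mu-w(\cH)$, which proves the other two claims.
\end{proof}

For an arbitrary feasible algorithm, every limit point of the expected time averages satisfies the same balance equations, because the queue is bounded. So \eqref{eq:loss} at $\gamma^\star$ gives $C(\cA)\ge NC^\star$. This is the first inequality in Theorems~\ref{thm:oarc} and~\ref{thm:gi}.

\subsection{Two auxiliary systems for a priority algorithm}\label{sec:aux}

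Fix a priority algorithm and a prefix $\cH$. We run two more systems on the same slots, with the same ordering.
\begin{itemize}
\item The \emph{restricted} system never serves a job whose state is outside $\cH$.
\item The \emph{discarding} system serves jobs as usual and then deletes every unserved job in $\cH$.
\end{itemize}
We mark their quantities by $\res$ and $\dis$. In either system, let $D(t)=Q_\cH(t)-R(t)$. Then $D(t)^+$ is the backlog in $\cH$, and $D(t)^-$ is the capacity that $\cH$ leaves unused.

Identity \eqref{eq:lw} holds in both systems. For the discarding system it is applied with the rows of $P$ indexed by $\cH$ set to zero. This leaves $h_\cH$ unchanged and gives $\ell^\dis(\cH)=\E(D^\dis)^+$.

\begin{lemma}\label{lem:sandwich}
In every period, both before and after service, the set of jobs in the discarding system is contained in that of the actual system, which is contained in that of the restricted system. Moreover, $z(\cH)\le\E(D^\res)^+$ and $w(\cH)\le\E(D^\res)^-$.
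\end{lemma}
\begin{proof}
In the actual and the discarding systems, a job is unserved exactly when at least $R(t)$ waiting jobs outrank it. In the restricted system this condition is sufficient. The condition persists when jobs are added, so the inclusions follow by induction from a period in which all three systems are empty. Hence $z_i\le z_i^\res$ for all $i$. This gives $z(\cH)\le z^\res(\cH)=\E(D^\res)^+$ and $\ell(\cH)\le\ell^\res(\cH)$. By \eqref{eq:lw}, $w(\cH)\le w^\res(\cH)=\iota^\res=\E(D^\res)^-$.
\end{proof}

\begin{lemma}[Backlog--idleness inequality]\label{lem:product}
For every priority algorithm and every prefix $\cH$,
\[
\E(D^\res)^+\cdot\E(D^\res)^-\le N\big(\lambda\pi(\cH)+\mu\big),\qquad \E(D^\dis)^+\cdot\E(D^\dis)^-\le N(\lambda+\mu).
\]
\end{lemma}

Combining the two lemmas, every prefix satisfies, in the actual system,
\begin{equation}\label{eq:product}
z(\cH)\,w(\cH)\le N\big(\lambda\pi(\cH)+\mu\big)\le2N .
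\end{equation}

\subsection{Proof of Theorem~\ref{thm:oarc}}\label{sec:proof-oarc}

In this section we write $\gamma=\gamma^\star$ and drop it from $V$ and $I$. Let
\[
d(i)=\gamma-V(i)=(\gamma-I(i))^+,\qquad \cK_s=\{i:d(i)\le s\}\quad(s\ge0).
\]
The sets $\cH_\gamma=\{i:I(i)>\gamma\}$ and $\cK_s=\{i:I(i)\ge\gamma-s\}$ are prefixes for $\alg$. If $\gamma>0$, then $\cK_0=\cH_u$ for $u$ slightly below $\gamma$. The one-sided derivatives at the maximizer of \eqref{eq:fluid} therefore give
\begin{equation}\label{eq:opt}
\lambda\pi(\cH_\gamma)\le\mu,\qquad\text{and}\qquad\lambda\pi(\cK_0)\ge\mu\ \text{ if }\gamma>0 .
\end{equation}
In particular $\cK_0$ is non-empty, so $\gamma\le\max_ig(i)\le\cmax/\theta$.

For $0\le s\le\gamma$, define
\begin{align*}
J(s)&=\iota+\sum_{i\notin\cK_s}\nu_i=\E\big(R(t)-Q_{\cK_s}(t)\big)^+,\\
\Lambda(s)&=\int_s^\gamma J(u)\,du=(\gamma-s)\iota+\sum_i\nu_i(d(i)-s)^+ .
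\end{align*}
Since $I(i)\le\cmax+\gamma$, identity \eqref{eq:loss} gives
\begin{equation}\label{eq:split}
C(\alg)-NC^\star\le\cmax z(\cH_\gamma)+\Lambda(0).
\end{equation}
The next lemma controls $\Lambda$. Part (ii) is useful for large $s$ and part (iii) for small $s$.

\begin{lemma}\label{lem:lambda}
For $0\le s<\gamma$:
\begin{enumerate}
\item[(i)] $\Lambda(s)\le\gamma\,w(\cK_s)$;
\item[(ii)] $\Lambda(s)\le\gamma\sqrt{2N\cmax/s}$ if $s>0$;
\item[(iii)] $J(s)\Lambda(s)\le2N\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On $\cK_s$ we have $V\ge\gamma-s$. Outside $\cK_s$ we have $V<\gamma$, so $V=c+PV\ge PV$. Induction from the leaves gives $V\ge(\gamma-s)h_{\cK_s}$, and hence
\begin{equation}\label{eq:pointwise}
(d(i)-s)^+\le\gamma\big(1-h_{\cK_s}(i)\big)\quad\text{for all }i .
\end{equation}
Multiply by $\nu_i$, sum over $i$, and add $(\gamma-s)\iota\le\gamma\iota$.

(ii) Let $\psi=\max\{h_{\cK_0},\,1-d/s\}$, which takes values in $[0,1]$. We claim that
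\begin{equation}\label{eq:test}
\psi(i)-P\psi(i)\le\frac{\cmax}{s}\,\mathbf 1\{i\in\cK_s\}.
\end{equation}
Suppose first that $\psi(i)=1-d(i)/s$. Then $i\in\cK_s$, because $\psi\ge0$. Since $s<\gamma$ and the rows of $P$ sum to at most one,
\[
P\psi(i)\ge\frac{PV(i)-(\gamma-s)}{s}\ge\frac{V(i)-\cmax-(\gamma-s)}{s}=\psi(i)-\frac{\cmax}{s}.
\]
Otherwise $d(i)>0$, so $i\notin\cK_0$ and $\psi(i)=h_{\cK_0}(i)=Ph_{\cK_0}(i)\le P\psi(i)$. This proves \eqref{eq:test}.

Now apply \eqref{eq:balance} to $\psi$ in the restricted system for $\cK_s$. By \eqref{eq:opt} and \eqref{eq:test},
\[
N\mu\le N\lambda\psi(r)\le\big(N\mu-\E(D^\res)^-\big)+\frac{\cmax}{s}\,\E(D^\res)^+ .
\]
Thus $\E(D^\res)^-\le(\cmax/s)\,\E(D^\res)^+$, and Lemma~\ref{lem:product} gives $(\E(D^\res)^-)^2\le2N\cmax/s$. Part (i) and Lemma~\ref{lem:sandwich} complete the proof.

(iii) Consider the discarding system for $\cK_s$, and define $J^\dis$ and $\Lambda^\dis$ with the same function $d$. This system has fewer jobs than the actual one, so $J(u)\le J^\dis(u)$ for all $u$. In particular, $J(s)\le J^\dis(s)=\E(D^\dis)^-$. Furthermore,
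\[
\Lambda(s)\le\Lambda^\dis(s)\le\gamma\,w^\dis(\cK_s)\le\gamma\,\ell^\dis(\cK_s)=\gamma\,\E(D^\dis)^+ .
\]
The second inequality follows from \eqref{eq:pointwise}. The third follows from \eqref{eq:lw} and $\lambda\pi(\cK_s)\ge\lambda\pi(\cK_0)\ge\mu$. Multiply the two bounds and apply Lemma~\ref{lem:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oarc}]
By \eqref{eq:lw}, \eqref{eq:opt}, and $e_{\cH_\gamma}\ge\theta$, we have $w(\cH_\gamma)\ge\ell(\cH_\gamma)\ge\theta z(\cH_\gamma)$. So \eqref{eq:product} gives
\[
z(\cH_\gamma)\le\sqrt{2N/\theta}\le\sqrt2\,\Gamma(N,\theta).
\]
If $\gamma=0$, then $\Lambda(0)=0$ and we are done by \eqref{eq:split}. Otherwise, extend $J$ and $\Lambda$ by zero beyond $\gamma$. For every $s>0$, parts (ii) and (iii) of Lemma~\ref{lem:lambda} give
\[
\Lambda(0)^2=\Lambda(s)^2+\int_0^s2J(u)\Lambda(u)\,du\le\frac{2N\gamma^2\cmax}{s}+4N\gamma s .
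\]
With $\gamma\le\cmax/\theta$ and $s=\cmax\theta^{-1/2}$, this yields $\Lambda(0)\le\sqrt6\,\cmax\theta^{-3/4}\sqrt N$.

Since $J\le N$, we also have $\Lambda(0)\le Ns+\gamma\sqrt{2N\cmax/s}$. With $s=\cmax(N\theta^2)^{-1/3}$, this yields $\Lambda(0)\le(1+\sqrt2)\cmax(N/\theta)^{2/3}$. Hence $\Lambda(0)\le\sqrt6\,\cmax\Gamma(N,\theta)$. The theorem follows from \eqref{eq:split} and $\sqrt2+\sqrt6<4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gi}}\label{sec:proof-gi}

The advantage of $\gi$ is that $\cH_u$ is a prefix at every price $u$, so \eqref{eq:product} applies to all of these sets.

\begin{proof}[Proof of Theorem~\ref{thm:gi}]
Write $\pi_u,\ell_u,w_u$ for $\pi(\cH_u),\ell(\cH_u),w(\cH_u)$. The formula for $c(i)$ in Lemma~\ref{lem:ski} gives $C(\gi)=\int_0^\infty\ell_u\,du$. By \eqref{eq:lw}, $\ell_u-N(\lambda\pi_u-\mu)^+=\min\{\ell_u,w_u\}$. Subtracting $N$ times \eqref{eq:fluid} therefore gives
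\begin{equation}\label{eq:phi}
C(\gi)-NC^\star=\phi(0),\qquad\text{where }\ \phi(u)=\int_u^\infty\min\{\ell_v,w_v\}\,dv .
\end{equation}
Only states in $\cH_u$ contribute to $\ell_v$ when $v\ge u$. So the same formula for $c(i)$ shows that $\phi(u)\le\sum_{i\in\cH_u}c(i)z_i\le\cmax z(\cH_u)$. By \eqref{eq:product},
\begin{equation}\label{eq:ode}
\phi(u)\,w_u\le\cmax N(\lambda\pi_u+\mu).
\end{equation}

Let $\bar u$ be the least $u\ge0$ with $\lambda\pi_u\le\mu/2$. It exists because $\pi_u$ is a right-continuous step function that is eventually zero. By \eqref{eq:lw}, $w_{\bar u}\ge N\mu/2$, and so \eqref{eq:ode} gives $\phi(\bar u)\le3\cmax$. For $u<\bar u$, the right side of \eqref{eq:ode} is at most $3\cmax N\lambda\pi_u$. Hence
\[
\phi(0)^2\le\phi(\bar u)^2+\int_0^{\bar u}2\phi(u)w_u\,du\le9\cmax^2+6\cmax N\lambda\int_0^\infty\pi_u\,du=9\cmax^2+6\cmax C_0 .
\]
If $C_0\ge3\cmax$, this is at most $9\cmax C_0$. Otherwise, $\ell_u\le N\lambda\pi_u$ gives $\phi(0)\le C_0\le\sqrt{3\cmax C_0}$. The last inequality of the theorem holds because $c^f(r)\le\cmax\tau$.
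\end{proof}

\subsection{Technical crux: the backlog--idleness inequality (Lemma~\ref{lem:product})}\label{sec:crux}

The idea is that changing one slot creates at most one extra job. Its identity may change over time, and it may enter and leave $\cH$ many times. However, it can reduce idleness only once in the restricted system, and it can add to the backlog only once in the discarding system.

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Fix one of the two systems. For a slot $k$ and a function $f$ of the slots, let $f^{(k)}$ be the value of $f$ when slot $k$ is emptied, and let $\partial_kf=f-f^{(k)}$.

\emph{Step 1: at most one extra job.} Suppose that slot $k$ is occupied, and compare the runs with and without its content. Call \emph{heavy} the run that has the additional job or lacks the server, and call the other run \emph{light}. They agree before the period of slot $k$.

By the monotonicity used in Lemma~\ref{lem:sandwich}, the heavy run always contains the jobs of the light run. It contains at most one more. Indeed, removing a server lowers the number of services in that period by at most one. With equal numbers of servers, the heavy run serves at least as many jobs as the light run. Transitions and deletions act on each job separately and create no new difference. Hence, for all $t$,
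\begin{equation}\label{eq:one}
\partial_kD(t)\in\{0,1\}\ \text{ for a job slot},\qquad\partial_kD(t)\in\{0,-1\}\ \text{ for a server slot}.
\end{equation}
If $D(t)$ differs between the runs, the cause is either the missing server or an extra job in $\cH$. In both cases, the runs have the same jobs outside $\cH$ in period $t$.

\emph{Step 2: the runs merge.} Define $(f(t),\tilde f(t))=(-D(t)^-,D(t)^+)$ in the restricted system and $(f(t),\tilde f(t))=(D(t)^+,-D(t)^-)$ in the discarding system. Suppose that $\partial_kf(t)\ne0$.
\begin{itemize}
\item In the restricted system, \eqref{eq:one} forces $D(t)\le0$ in both runs. Both serve every job in $\cH$ and no other job.
\item In the discarding system, \eqref{eq:one} forces $D(t)\ge0$ in both runs. Both spend all their servers on $\cH$ and delete the remaining jobs in $\cH$.
\end{itemize}
In either case, the runs agree from period $t+1$ on. Therefore $\sum_t|\partial_kf(t)|\le1$. This sum is zero if slot $k$ is empty. In the restricted system, it is also zero if the slot holds a trajectory that never visits $\cH$. By invariance under time shifts,
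\begin{equation}\label{eq:transport}
\sum_{\text{all slots }k}\E|\partial_kf(0)|=\sum_{\text{slots }k\text{ of period }0}\ \sum_{t}\E|\partial_kf(t)|\le
\begin{cases}N(\lambda\pi(\cH)+\mu)&\text{(restricted)},\\ N(\lambda+\mu)&\text{(discarding)}.\end{cases}
\end{equation}

\emph{Step 3: the covariance.} Write $f=f(0)$ and $\tilde f=\tilde f(0)$. Since $D^+D^-=0$, we have $\mathrm{Cov}(f,\tilde f)=\E D^+\cdot\E D^-$. Enumerate the slots as $k=1,2,\ldots$, and let $\E_k$ denote conditional expectation given the first $k$ of them. Put $a_k=\E_k\partial_kf$ and $\tilde a_k=\E_k\partial_k\tilde f$. Since $f^{(k)}$ does not depend on slot $k$,
\[
\E_kf-\E_{k-1}f=a_k-\E_{k-1}a_k,
\]
and likewise for $\tilde f$. Both variables are bounded, so the orthogonality of martingale differences gives
\[
\mathrm{Cov}(f,\tilde f)=\sum_k\Big(\E[a_k\tilde a_k]-\E\big[(\E_{k-1}a_k)(\E_{k-1}\tilde a_k)\big]\Big).
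\]
Both $f$ and $\tilde f$ are non-decreasing $1$-Lipschitz functions of $D(0)$. By \eqref{eq:one}, $a_k$ and $\tilde a_k$ both lie in $[0,1]$ for a job slot and both lie in $[-1,0]$ for a server slot. So the subtracted term is non-negative, and $\E[a_k\tilde a_k]\le\E|a_k|\le\E|\partial_kf|$. The lemma now follows from \eqref{eq:transport}.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

Throughout this section, $\theta$ is below a small absolute constant and $G=\lfloor1/\theta\rfloor$, so that $1/2\le\theta G\le1$. Both instances are built from \emph{countdown paths}. A countdown path of height $k_0$ has states $x_{k_0},\ldots,x_1$, with
\[
P(x_k,x_{k-1})=1-\theta,\qquad c(x_k)=1+\theta(k-1),
\]
and $x_1$ is a leaf. Induction gives $c^f(x_k)=k$ and $V(G,x_k)=\min\{G,k\}$. Therefore $I(G,x_k)=k$ for $k\le G$, and $I(G,x_k)=G+1+\theta(k-1-G)$ for $k>G$.

\subsection{A hard instance for $\alg$ (Theorem~\ref{thm:oarc-lb})}

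In this instance, $\alg$ spends its spare servers on new jobs that may leave by themselves, and it passes over older jobs that will remain costly.

\paragraph{The instance.} Let $m=\lceil\max\{\theta^{-1/2},(N\theta^2)^{-1/3}\}\rceil$. For small $\theta$ we have $8\le m\le G/4$. The tree is a path of $m$ \emph{upstream} states $r=b_m,\ldots,b_1$, followed by a countdown path of height $G$. Set $P(b_k,b_{k-1})=1-\theta$ and $P(b_1,x_G)=1-m/G$. Choose the upstream costs so that
\[
c^f(b_k)=G-m+1-\frac{k}{m+1}.
\]
That is, $c(b_1)=1-\frac1{m+1}$ and $c(b_k)=\theta c^f(b_{k-1})-\frac1{m+1}$ for $k\ge2$. These costs are positive because $\theta(G-m)\ge3/8$, and $\cmax\le2$. A trajectory reaches $x_G$ with probability
\[
p=(1-\theta)^{m-1}(1-m/G)\ge1-2m/G\ge1/2 .
\]
Set $\lambda=1/2$ and $\mu=\lambda p-1/(Nm)$, which lies in $[1/8,1/2]$.

Since $c^f\le G$, we have $I(G,\cdot)=c^f$. So $g(x_G)=G$ and $\cH_G$ is empty. The slope $\lambda\pi(\cH_u)-\mu$ is thus positive for $u<G$ and negative for $u\ge G$, and $\gamma^\star=G$ is the unique maximizer. $\alg$ uses the strict ordering
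\[
x_G,\ldots,x_{G-m+1},\quad b_1,\ldots,b_m,\quad x_{G-m},\ldots,x_1 .
\]
We call the first $m$ of these states \emph{young}.

\begin{proof}[Proof of Theorem~\ref{thm:oarc-lb}]
Let $\nu_\up=\sum_k\nu_{b_k}$. By \eqref{eq:loss},
\begin{equation}\label{eq:lb-loss}
C(\alg)-NC^\star\ge(m-1)\nu_\up ,
\end{equation}
so we bound $\nu_\up$ from below. Say that a job is \emph{due} in period $t$ if its trajectory is at $x_G$ in that period, and that it is \emph{spurious} if its trajectory never reaches $x_G$. The numbers $X(t)$ of due jobs are i.i.d.\ $\mathrm{Bin}(N,\lambda p)$ and independent of the servers. Let $W(u,t)=\sum_{v=u+1}^t(X(v)-R(v))$.

\emph{Step 1: the young backlog.} Let $B$ be the number of jobs in young states after service in period $0$. If $B>0$, the oldest of them was due in period $1-k$ for some $k\le m$. It was unserved in periods $1-k,\ldots,0$, so every server in these periods went to a job that outranked it. Such a job was also due in one of these periods. Hence $B\le W(-k,0)$, and in all cases
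\[
B\le B^*:=\max_{0\le k\le m}W(-k,0).
\]

\emph{Step 2: one cohort.} The jobs due in period $m+1$ are upstream during periods $1,\ldots,m$. Let $U$ be the number of them that are served in these periods, and let $F$ be the number of spurious jobs served in these periods. Suppose that $U<X(m+1)$. Then one job of the cohort waits throughout, and every server goes to a job that outranks it. Each such job is one of the $B$ young jobs, or is due in one of the periods $1,\ldots,m+1$, or is spurious. Thus $\sum_{t=1}^mR(t)\le B+\sum_{t=1}^mX(t)+U+F$. We conclude that
\begin{equation}\label{eq:cohort}
U\ge\min\{X(m+1),\,-W(0,m)-B^*-F\}.
\end{equation}
By stationarity, $\nu_\up$ is the mean number of upstream services among the jobs that arrive in one period, so $\E U\le\nu_\up$. A job served upstream is spurious with conditional probability at most $1-p$, so $\E F\le2m^2\nu_\up/G$.

\emph{Step 3: a surplus of servers.} The three events
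\[
\{B^*\le3\sqrt{Nm}\},\qquad\{-W(0,m)\ge5\sqrt{Nm}\},\qquad\{X(m+1)\ge N/8\}
\]
are independent. Each increment of $W$ has mean $1/m$ and variance at most $N/2$, so the first event has probability at least $7/8$ by Kolmogorov's inequality. The variable $W(0,m)$ has mean $1$ and is a sum of $Nm$ i.i.d.\ variables in $[-1,1]$, each of variance at least $3/16$. By the Berry--Esseen theorem and $m\ge\theta^{-1/2}$, the probability of the second event is at least an absolute constant once $\theta$ is small. The third event has probability at least $1/8$, since $X(m+1)\le N$ has mean at least $N/4$. So all three occur with probability at least $2\alpha$, for an absolute constant $\alpha>0$.

If $\E F\le\alpha\sqrt{Nm}$, then Markov's inequality and \eqref{eq:cohort} show that $U\ge\min\{N/8,\sqrt{Nm}\}$ with probability at least $\alpha$. Otherwise $2m^2\nu_\up/G\ge\alpha\sqrt{Nm}$. In both cases,
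\[
m\,\nu_\up\ge\frac{\alpha}{8}\min\left\{Nm,\ \sqrt N\,m^{3/2},\ \theta^{-1}\sqrt{N/m}\right\}.
\]
The third term is the smallest, because $m^3\ge1/(N\theta^2)$ and $m^2\ge1/\theta$. By the choice of $m$, it is at least $\Gamma(N,\theta)/\sqrt2$. Now \eqref{eq:lb-loss} and Theorem~\ref{thm:gi} give
\[
\gap(N,\alg)\ge C(\alg)-C(\gi)\ge\frac{\alpha}{16}\Gamma(N,\theta)-6\sqrt{N/\theta}.
\]
Since $\sqrt{N/\theta}\le\theta^{1/6}\Gamma(N,\theta)$ and $\cmax\le2$, the theorem follows for small $\theta_0$.
\end{proof}

\subsection{A hard instance for all priority algorithms (Theorem~\ref{thm:prio-lb})}

In this instance, a spare server has two uses. It can serve a new job early, which protects against a shortage in the next period. It can also serve a job of a second, plentiful type. A good algorithm does the former up to a threshold and then switches, whereas a fixed ordering must commit to one use.

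\paragraph{The instance.} Let $\eps=10^{-5}$ and $n=\lceil\eps^2G\rceil$, so that $n\le2\eps^2G$ for small $\theta$. Let $\mathsf A$ and $\mathsf B$ be countdown paths of heights $G+n$ and $G$, with first states $a$ and $b$. The root has cost $\theta G-\eps$. It moves to $a$ with probability $p=1-2\theta$ and to $b$ with probability $\theta$. Set $\lambda=1/2$ and $\mu=\lambda p$. Then $\cmax\le3$ and $L\le3/\theta$.

Let $\mathsf Y$ consist of the first $n$ states of $\mathsf A$. At price $G$, we have $I-G\in[1,2]$ on $\mathsf Y$ and $I\le G$ elsewhere, with $I(G,b)=G$ and $I(G,r)=G-\eps$. Thus $\lambda\pi(\cH_G)=\mu$, so $G$ is a maximizer in \eqref{eq:fluid} and $C^\star=\lambda(c(r)+\theta G)$. We write $\Delta=C-NC^\star$ for the excess cost, which is given by \eqref{eq:loss} at $\gamma=G$. Asymptotic notation below refers to $N\to\infty$ with the instance fixed.

\begin{lemma}\label{lem:threshold}
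Some feasible algorithm has $\Delta\le4\eps^{3/2}\sqrt{NG}+o(\sqrt N)$.
\end{lemma}

\begin{lemma}\label{lem:static}
Every priority algorithm has $\Delta\ge\frac{\eps}{30}\sqrt{NG}-o(\sqrt N)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:prio-lb}]
There are finitely many orderings, and $4\eps^{3/2}\le\eps/60$. By the two lemmas, every priority algorithm has gap at least $\frac{\eps}{60}\sqrt{NG}-o(\sqrt N)$. Finally, $G\ge1/(2\theta)$ and $\cmax\le3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
Let $K=\lceil\sqrt{\eps NG}\rceil$. The algorithm serves the jobs in state $a$, then at most $K$ root jobs, then the jobs in state $b$, and no others. Let
\[
D(t)=Q_a(t)-R(t),\qquad U(t)=\min\{K,D(t)^-\},\qquad M(t)=K-U(t).
\]
The count $Q_r(t)\sim\mathrm{Bin}(N,\lambda)$ is independent of $U(t)$. Given both, $Q_a(t+1)$ is binomial with $(Q_r(t)-U(t))^+$ trials and success probability $p$. Also $\E(K-Q_r(t))^+=o(1)$. Therefore, given $U(t)$, the variable $K+D(t+1)$ has variance at most $N$ and mean $M(t)+2\theta U(t)+o(1)$, uniformly in $U(t)$. Since $M+2\theta U\le K$,
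\[
\E(K+D)^2\le\E M^2+4\theta K^2+N+o(K).
\]
On the other hand, $(K+D)^+=M+D^+$, and $D^+>0$ implies $M=K$. So $(K+D)^2\ge M^2+2KD^+$. Comparing the two bounds in steady state gives
\[
\E D^+\le2\theta K+\frac{N}{2K}+o(1).
\]

At most $D^-$ servers are idle, and none is idle unless $D^->Q_b$. We have $\E D^2=O(N)$, and $Q_b+K$ dominates a $\mathrm{Bin}(N,\lambda\theta)$ variable. Hence $\Pr\{D^->Q_b\}\to0$, and $\iota=o(\sqrt N)$ by the Cauchy--Schwarz inequality. Each job left unserved in state $a$ spends at most $n$ periods in $\mathsf Y$. So \eqref{eq:loss} gives
\[
\Delta\le2n\,\E D^++\eps K+G\iota\le\big(8\eps^{5/2}+2\eps^{3/2}+\eps^{3/2}\big)\sqrt{NG}+o(\sqrt N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:static}]
Fix an ordering. It suffices to consider those $N$ for which $\Delta\le\sqrt{NG}$. By \eqref{eq:loss},
\begin{equation}\label{eq:static}
z(\mathsf Y)\le\Delta,\qquad\nu_r\le\Delta/\eps .
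\end{equation}
Let $X(t)\sim\mathrm{Bin}(N,\mu)$ count the trajectories that are at $a$ in period $t$. Let $U(t)$ count the root jobs served in period $t$, and let $\tilde U(t)$ count those of them whose trajectory continues to $a$. Then $Q_a(t)=X(t)-\tilde U(t-1)$, and $\tilde U(t)\sim\mathrm{Bin}(U(t),p)$ given $U(t)$. Put $W_T=\sum_{t=1}^T(X(t)-R(t))$. For fixed $T$ and large $N$, the central limit theorem and $\mu\in[1/4,1/2]$ give
\begin{equation}\label{eq:clt}
\E W_T^+=\E W_T^-\ge\sqrt{NT}/5 .
\end{equation}

\emph{Step 1: spare servers go to a single state.} Let $Y(t)$ be the number of servers, idle ones included, that do not serve a job on $\mathsf A$ in period $t$. By \eqref{eq:static}, $\nu_a=p(N\lambda-\nu_r)-z_a=N\mu-O(\sqrt N)$, and so $\E Y=O(\sqrt N)$.

Let $j$ be the highest-ranked state outside $\mathsf A$, and let $\mathcal E_t$ be the event that no job remains in state $j$ after service in period $t$. The number of trajectories at $j$ in period $t$ is binomial with mean of order $N$. On $\mathcal E_t$, all of these jobs were served outside $\mathsf A$, so their number is at most $\sum_{v=t-G}^tY(v)$. Markov's inequality gives $\Pr\{\mathcal E_t\}=o(1)$.

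If $j$ outranked $a$, then $\nu_a\le N\Pr\{\mathcal E_t\}=o(N)$, a contradiction. So $a$ outranks every state outside $\mathsf A$, and
\[
Y(t)\le(R(t)-Q_a(t))^+\le|R(t)-X(t)|+\tilde U(t-1).
\]
Since $U\le Y$, taking $L^2$ norms gives
\[
\|Y\|_2\le\|R-X\|_2+\|\tilde U-pU\|_2+p\|Y\|_2\le2\sqrt N+p\|Y\|_2 ,
\]
so $\|Y\|_2=O(\sqrt N)$. Let $Y'(t)$ count the servers that serve neither $\mathsf A$ nor state $j$. Then $Y'(t)\le Y(t)\mathbf 1_{\mathcal E_t}$, and the Cauchy--Schwarz inequality gives $\E Y'=o(\sqrt N)$.

\emph{Step 2: the case $j\ne r$.} Here $\nu_r\le\E Y'=o(\sqrt N)$. In periods $1,\ldots,n$, exactly $\sum_{t=1}^n(X(t)-\tilde U(t-1))$ jobs enter $a$. After service in period $n$, each of them has been served, has abandoned from $\mathsf Y$, or is still in $\mathsf Y$. At most $\sum_{t=1}^nR(t)$ have been served, and in expectation at most $n\theta z(\mathsf Y)$ have abandoned. Hence
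\[
\E W_n^+\le(1+n\theta)z(\mathsf Y)+n\nu_r\le2\Delta+o(\sqrt N).
\]
By \eqref{eq:clt} and $n\ge\eps^2G$, we get $\Delta\ge\frac{\eps}{10}\sqrt{NG}-o(\sqrt N)$.

\emph{Step 3: the case $j=r$.} Let $Z$ be the number of jobs on $\mathsf A$ after service in period $0$. Counting the servers of periods $1,\ldots,G$ by their use gives
\[
\sum_{t=1}^GR(t)\le Z+\sum_{t=1}^G\big(X(t)-\tilde U(t-1)+U(t)+Y'(t)\big).
\]
Therefore $W_G^-\le Z+U(G)+\sum_{t=1}^{G-1}(U(t)-\tilde U(t))+\sum_{t=1}^GY'(t)$. Since $(1-p)G\le2$,
\[
\E W_G^-\le z(\mathsf A)+3\nu_r+o(\sqrt N).
\]
It remains to bound $z(\mathsf A)$. Every state of $\mathsf A$ costs at least $1$, and jobs on $\mathsf B$ are served at rate $o(\sqrt N)$. Thus
\[
C\ge z(\mathsf A)+(c(r)+\theta G)(N\lambda-\nu_r)-o(\sqrt N),
\]
which gives $z(\mathsf A)\le\Delta+2\nu_r+o(\sqrt N)$. With \eqref{eq:static} and \eqref{eq:clt}, we conclude that
\[
\sqrt{NG}/5\le\Delta+5\nu_r+o(\sqrt N)\le6\Delta/\eps+o(\sqrt N).\qedhere
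\]
\end{proof}

\section{Conclusion}

For large $N$ and small $\theta$, the worst-case gap of $\alg$ is of order $\cmax\theta^{-3/4}\sqrt N$. The best rate among priority algorithms is $\cmax\theta^{-1/2}\sqrt N$. The Gittins algorithm attains it, and its guarantee survives when $\theta=0$.

Two questions remain open. First, Theorem~\ref{thm:prio-lb} is asymptotic in $N$, and we do not know the best rate for priority algorithms when $N$ is small compared with $1/\theta$. Second, that theorem concerns fixed orderings only. We do not know whether an efficient algorithm that reacts to queue lengths, as the one in Lemma~\ref{lem:threshold} does, can have gap $o(\sqrt N)$ uniformly in the size of the state space.

\appendix

\section{Additional Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:ski} (Section~\ref{sec:ski})}\label{app:ski}

\begin{proof}
By induction from the leaves, $V(\cdot,i)$ and $I(\cdot,i)$ are concave and piecewise linear, are at most $c^f(i)$, and equal $c^f(i)$ for large $\gamma$. Also $V(0,i)=0$ and $I(0,i)=c(i)>0$. The concave function $I(\gamma,i)-\gamma$ therefore has a unique zero $g(i)\in(0,c^f(i)]$. It is positive before this zero and negative after it.

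A second induction shows that the right derivative of $V(\cdot,i)$ at $u$ is $h_{\cH_u}(i)$. If $u<g(i)$, both equal $1$. Otherwise $V(\cdot,i)=I(\cdot,i)$ on $[u,\infty)$, so the right derivative is $Ph_{\cH_u}(i)=h_{\cH_u}(i)$. Integrating at $i=r$ gives the first formula, and letting $\gamma\to\infty$ gives the second. The third follows from
\[
g(i)=I(g(i),i)=c(i)+\int_0^{g(i)}Ph_{\cH_u}(i)\,du.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:zero} (Section~\ref{sec:guarantees})}

\begin{proof}
Let the root have cost $1$ and move with probability one to a leaf of cost $2$. Let $\lambda=\mu=1/2$. Then $V(\gamma,r)=\min\{\gamma,3\}$, so $C^\star=0$ and $\gamma^\star=0$ is a maximizer. At this price, $\alg$ serves the leaf first.

Let $Z(t)$ be the number of unserved root jobs, and let $Y(t)$ be the number of servers left after the leaf is served. Then $Y(t)=(R(t)-Z(t-1))^+$ and $Z(t)=(Q_r(t)-Y(t))^+$. So the interleaved sequence $\ldots,Y(t),Z(t),Y(t+1),\ldots$ follows the recursion $x\mapsto(\xi-x)^+$ with i.i.d.\ $\xi\sim\mathrm{Bin}(N,1/2)$. The recursion resets when $\xi=0$, so it has a unique limiting law, which $Y$ and $Z$ share. Thus $\E Z\ge N/2-\E Y=N/2-\E Z$, and $C(\alg)\ge N/4$. Theorem~\ref{thm:gi} gives $C(\gi)\le3\sqrt{3N}\le6\sqrt N$.
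\end{proof}

\subsection{Proof of Proposition~\ref{prop:exp} (Section~\ref{sec:guarantees})}

\begin{proof}
Suppose that $\cH=\cH_u$ is a prefix of the algorithm. Let $X$ count the trajectories whose first visit to $\cH$ is in period $0$, and let $R=R(0)$. The restricted system serves no job before its first visit to $\cH$, so $D^\res(0)\ge X-R$. Since $\E X=N\lambda\pi(\cH)$, Lemma~\ref{lem:sandwich} and \eqref{eq:lw} give
\[
w(\cH)\le\E(X-R)^-,\qquad\ell(\cH)\le\E(X-R)^+ .
\]
The variables $X$ and $R$ are independent sums of independent Bernoulli variables. For $|y|\le1$, the bound $e^y\le1+y+y^2$ therefore gives
\[
\E e^{y(X-R)}\le\exp\big(Ny(\lambda\pi(\cH)-\mu)+2Ny^2\big).
\]
Take $|y|=\delta/4$, with sign opposite to that of $\lambda\pi(\cH)-\mu$, and use $x^+\le e^{|y|x}/(e|y|)$. We obtain
\[
\min\{\ell(\cH),w(\cH)\}\le\eta:=\frac2\delta\,e^{-N\delta^2/8}.
\]
For $\gi$, the integrand in \eqref{eq:phi} is at most $\eta$ and vanishes beyond $\max_ig(i)\le\cmax/\theta$. For $\alg$, \eqref{eq:lw} and \eqref{eq:opt} show that the minimum equals $\ell(\cH)$ when $\cH=\cH_{\gamma^\star}$, so $\theta z(\cH_{\gamma^\star})\le\eta$. If $\gamma^\star>0$, they also show that the minimum equals $w(\cH)$ when $\cH=\cK_0$, so Lemma~\ref{lem:lambda}(i) gives $\Lambda(0)\le\gamma^\star\eta$. By \eqref{eq:split}, the gap is at most $2\cmax\eta/\theta$.
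\end{proof}

\end{document}
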